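\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[Mollified measure data and nonconvex absorption]{Local and nonlocal elliptic equations with mollified measure data and nonconvex absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $\bL u+g(u)=\mu$, where $\mu$ is a finite signed measure and $g$ is continuous and nondecreasing. This problem may have no solution. For $\bL=-\Delta$ and convex $g$, Brezis, Marcus and Ponce proved that the solutions with mollified data converge to the solution associated with the reduced measure of $\mu$, and they asked whether convexity can be dropped. We prove that it can. No growth or doubling condition is imposed on $g$, the mollifiers are arbitrary, and $\bL$ may also be the restricted or the spectral fractional Laplacian. The proof combines a Kato inequality for the Green operator with a reverse weak type estimate for potentials of signed measures. It also shows that every $g$ has the same good measures as an explicit convexification of $g$. In an appendix, the same selection argument gives the sharp necessary condition for the solvability of $-\Delta_pu+|u|^{q-1}u=\mu$.

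\smallskip
\noindent\textsc{Key words}: measure data; reduced measure; mollifiers; Green function; weak-dual solution; Kato inequality.

\smallskip
\noindent\textsc{2020 Mathematics Subject Classification}: 35J61, 35R06, 35R11, 35J92, 31B15.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Semilinear equations with measure data came to the fore with the work of B\'enilan and Brezis \cite{BB} on the Thomas--Fermi model. An absorption term helps in every a priori estimate, and yet it can prevent a concentrated source from producing any solution. The solutions of regularized problems then lose part of the datum in the limit. It is natural to ask which part is lost, and whether the answer depends on the regularization.

In this paper we consider
\begin{equation}\label{P}\tag{$P_\mu$}
\bL u+g(u)=\mu\quad\text{in }\Omega
\end{equation}
with homogeneous Dirichlet conditions. Here $\Omega\subset\R^N$, $N\ge2$, is a bounded $C^2$ domain, $\mu$ is a finite measure, $g$ is continuous and nondecreasing with $g(0)=0$, and $\bL$ is a local or nonlocal operator. The measure $\mu$ is called \emph{good} if \eqref{P} has a solution.

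For $\bL=-\Delta$, every $L^1$ function is good by the theorem of Brezis and Strauss \cite{BS}. Dirac masses are not good if $g(t)=|t|^{q-1}t$, $N\ge3$ and $q\ge N/(N-2)$ \cite{BB}, and Brezis \cite{Br} showed that the approximate solutions then tend to zero. Baras and Pierre \cite{BP} described the good measures for powers by means of capacities. The exponential nonlinearity was treated by V\'azquez \cite{Va} in the plane and by Bartolucci, Leoni, Orsina and Ponce \cite{BLOP} in higher dimensions.

A theory for general $g$ was built by Brezis, Marcus and Ponce \cite{BMP}; see also the monograph \cite{Po}. They proved that the solutions obtained by truncating $g$ converge to a function $u^*$, which solves the problem with a good measure $\mu^*$, called the \emph{reduced measure}. They also considered the other standard regularization,
\begin{equation}\label{moll}
-\Delta u_n+g(u_n)=\rho_n*\mu\quad\text{in }\Omega,\qquad u_n=0\quad\text{on }\partial\Omega,
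\end{equation}
where $(\rho_n)$ is a sequence of mollifiers. For convex $g$ vanishing on $(-\infty,0]$ they showed, using Jensen's inequality, that $u_n\to u^*$ in $L^1(\Omega)$. They left the following as an open problem.

\medskip
\noindent\textbf{Problem} (\cite{BMP}). \emph{Do the solutions of \eqref{moll} converge to $u^*$ when $g$ is not convex?}
\medskip

The answer does not follow from weak convergence of the data. Indeed, Marcus and Ponce \cite{MP} showed that for general weakly convergent data the limit depends on the approximating sequence, even if $\mu$ is good. To our knowledge the problem has remained open, also for nonnegative good measures.

In the nonlocal case, measure data were studied by Chen and V\'eron \cite{CV}, and Klimsiak \cite{Kl} extended the theory of reduced measures to Dirichlet operators. Weak-dual solutions, which are defined through the Green operator alone, go back to Bonforte and V\'azquez \cite{BoV}. Huynh and Nguyen \cite{HN} used them for absorption problems with measures. Arora, Nguyen and R\u adulescu \cite{ANR} treated singular nonlinearities for a whole class of operators with two tools: a Kato inequality written for the Green operator, which serves as the comparison principle, and pointwise estimates of Green potentials. A Kato inequality for spectral operators, based on Dirichlet forms, is proved in \cite{BW}.

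\medskip
\noindent\textbf{Objectives of this paper.} We answer the above problem in the affirmative, for signed measures and for a class of operators that contains $-\Delta$ and two fractional Laplacians. We follow the strategy of \cite{ANR}. The Kato inequality reduces the nonlinear question to an estimate of Green potentials, and this estimate (Proposition \ref{key}) is the new ingredient. It says that, once a small part of $\omega^+$ is discarded, the integral of the potential of $\omega^+$ over its level set at height $\lambda$ is controlled by $\lambda\,|\{\bG[\omega]>(1-\epsilon)\lambda\}|$. The factor $1-\epsilon$ matters, because for rapidly growing $g$ a fixed loss in the height changes the class of good measures. The estimate lets us replace $g$ by a convex function, which may be much larger than $g$, and then apply Jensen's inequality as in \cite{BMP}. Its proof combines the differentiation of measures with a stopping argument in the spirit of Stein's reverse weak type inequality \cite{St}.

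\medskip
\noindent\textbf{Outline of the paper.} Section \ref{s2} contains the assumptions and examples, and Section \ref{s3} the main results. Section \ref{s4} collects preliminary facts and the Kato inequality. In Section \ref{s5} we prove the potential estimate and the convergence theorem. Section \ref{s6} derives the description of good measures. Section \ref{s7} deals with the $p$-Laplacian.

\section{Definitions, assumptions and examples}\label{s2}

\subsection{Functional spaces}
We write $B_r(x)$ for closed balls, $|E|$ for Lebesgue measure, and $\delta(x)=\dist(x,\R^N\setminus\Omega)$. The space $\cM(\Omega)$ of finite signed Borel measures carries the total variation norm $\|\cdot\|$. Its elements are extended by zero to $\R^N$, and $L^1(\Omega)$ is regarded as a subspace. The symbols $\vee$ and $\wedge$ denote the lattice operations, and $\rightharpoonup$ denotes weak$^*$ convergence in $\cM(\overline\Omega)=C(\overline\Omega)^*$.

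\subsection{Main assumptions}
We fix a continuous nonincreasing function $\Phi:(0,\infty)\to(0,\infty)$ with $\Phi(0):=\Phi(0^+)=\infty$ such that, for some $\alpha\in(0,N)$,
\begin{equation}\label{Phi}
\Phi(r)\le a^\alpha\,\Phi(ar)\qquad\text{for all }r>0,\ a\ge1.
\end{equation}
We write $\Phi(x)=\Phi(|x|)$. By \eqref{Phi}, $\Phi\in L^1_{\rm loc}(\R^N)$. The following assumptions are in force in Sections \ref{s3}--\ref{s6}.

\begin{itemize}
\item[(L1)] $\bL$ is a positive self-adjoint operator in $L^2(\Omega)$ with bounded inverse. Its semigroup $P_t=e^{-t\bL}$ is sub-Markovian: $0\le f\le1$ implies $0\le P_tf\le1$.
\item[(G1)] $\bL^{-1}$ has a symmetric kernel $G$ which is continuous on $\overline\Omega\times\overline\Omega$ off the diagonal, vanishes when one variable lies on $\partial\Omega$, and satisfies $0\le G(x,y)\le C_0\Phi(x-y)$.
\item[(G2)] $G(x,y)/\Phi(x-y)\to1$ as $|x-y|\to0$, uniformly for $y$ in compact subsets of $\Omega$.
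\end{itemize}

For $\mu\in\cM(\Omega)$ we put $\bG[\mu](x)=\int_\Omega G(x,y)\,d\mu(y)$, which defines a function in $L^1(\Omega)$. By (G1) and (G2), for every compact $E\subset\Omega$ and every $\eta>0$ there is a constant $C$ such that
\begin{equation}\label{GPhi}
|G(x,y)-\Phi(x-y)|\le\eta\,\Phi(x-y)+C
\end{equation}
for all distinct $x,y\in\Omega$ of which at least one lies in $E$.

\subsection{Examples}
Assumption (L1) is classical for the three operators below. In each case $G-\Phi$ is bounded when $y$ stays in a compact subset of $\Omega$, which gives (G2).

\smallskip
\noindent\textbf{The Laplacian.} For $N\ge3$ let $\Phi$ be the Newtonian kernel. For $N=2$ take $\Phi(r)=\frac1{2\pi}\log(e+1/r)$ and $\alpha=1$. The required properties of $G$ are classical.

\smallskip
\noindent\textbf{The restricted fractional Laplacian.} Let $0<s<1$ and let $\Phi(r)=c_{N,s}r^{2s-N}$ be the fundamental solution of $(-\Delta)^s$. The function $\Phi(x-y)-G(x,y)$ is the average of $\Phi(\cdot-y)$ with respect to the $s$-harmonic measure of $x$, which is carried by $\R^N\setminus\Omega$. It therefore lies between $0$ and $\Phi(\delta(y))$. For the continuity and boundary decay of $G$, see \cite{CS}.

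\smallskip
\noindent\textbf{The spectral fractional Laplacian.} Take the same $\Phi$. Let $H$ and $H_\Omega$ be the free and the Dirichlet heat kernels. Then $G=\Gamma(s)^{-1}\int_0^\infty H_\Omega\,t^{s-1}dt$, and the same formula with $H$ gives $\Phi$. Dominated convergence gives (G1). By the maximum principle,
\[
0\le H(t,x-y)-H_\Omega(t,x,y)\le C\min\{t^{-N/2},\delta(y)^{-N}\}.
\]
Hence $0\le\Phi(x-y)-G(x,y)\le C\delta(y)^{2s-N}$.

\section{Description of main problems and results}\label{s3}

From now on $g:\R\to\R$ is continuous and nondecreasing, with $g(0)=0$.

\begin{definition}
A function $u$ is a weak-dual solution of \eqref{P} if $u,g(u)\in L^1(\Omega)$ and
\[
\int_\Omega u\xi\,dx+\int_\Omega g(u)\bG[\xi]\,dx=\int_\Omega\bG[\xi]\,d\mu\qquad\forall\,\xi\in L^\infty(\Omega).
\]
The measure $\mu$ is good for $g$ if such a function exists.
\end{definition}

By Fubini's theorem, the identity means that $u+\bG[g(u)]=\bG[\mu]$ a.e. For $\bL=-\Delta$ this is the notion of solution used in \cite{BMP}.

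We treat mollification and truncation together. An \emph{approximation scheme} is a sequence $(\rho_n,g_n)$ with the following properties.
\begin{itemize}
\item[(a1)] $\rho_n$ is a probability measure supported in $B_{\epsilon_n}(0)$, where $\epsilon_n\to0$.
\item[(a2)] $g_n$ is continuous and nondecreasing, $|g_n|\le|g|$, and $g_n\to g$ locally uniformly.
\item[(a3)] For each $n$, either $\rho_n$ has a bounded density or $g_n$ is bounded.
\end{itemize}
By Proposition \ref{comp} below, the problem
\begin{equation}\label{Pn}\tag{$P_\mu^n$}
\bL u_n+g_n(u_n)=(\rho_n*\mu)|_\Omega
\end{equation}
has a unique weak-dual solution.

\begin{theorem}\label{main}
Assume \textup{(L1)}, \textup{(G1)} and \textup{(G2)}, and let $\mu\in\cM(\Omega)$. There is exactly one good measure $\mu^*$ that minimizes the distance to $\mu$. Let $u^*$ be the weak-dual solution with datum $\mu^*$. For every approximation scheme, the solutions of \eqref{Pn} satisfy
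\[
u_n\to u^*\ \text{ in }L^1(\Omega),\qquad g_n(u_n)\rightharpoonup g(u^*)+\mu-\mu^*.
\]
If $\mu$ is good, then $g_n(u_n)\to g(u^*)$ in $L^1(\Omega)$.
\end{theorem}

When $\rho_n$ is the Dirac mass at $0$ and $g_n=\max\{-n,\min\{g,n\}\}$, we recover the construction of \cite{BMP}. Hence $\mu^*$ and $u^*$ are the objects introduced there. The choice $g_n=g$ then \emph{solves the problem stated in the Introduction}. The convergence under truncation and the minimizing property of $\mu^*$ go back to \cite{BMP} (see also \cite{Kl}). The new assertion is the convergence for mollified data.

For a continuous nondecreasing $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$, define the Stieltjes integral
\begin{equation}\label{hat}
\widehat h(t)=\int_1^\infty\Big(\frac t\lambda-1\Big)^+dh(\lambda),\qquad t\ge0.
\end{equation}
This function is finite, convex and nondecreasing, and $\widehat h(0)=0$. Put $g_\pm(t)=\pm g(\pm t)$ for $t\ge0$, and define $\widehat g$ on $\R$ by $\widehat g(\pm t)=\pm\widehat{g_\pm}(t)$. Thus $\widehat g$ is convex on $[0,\infty)$ and concave on $(-\infty,0]$.

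\begin{theorem}\label{structure}
Assume \textup{(L1)}, \textup{(G1)} and \textup{(G2)}. For $\mu\in\cM(\Omega)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\mu$ is good for $g$.
\item[(ii)] $\mu$ is good for $\widehat g$.
\item[(iii)] $\mu^+$ and $\mu^-$ are limits in norm of nondecreasing sequences $(\nu_{j,+})$ and $(\nu_{j,-})$ of nonnegative, compactly supported measures such that $g_\pm(\bG[\nu_{j,\pm}])\in L^1(\Omega)$.
\end{itemize}
Moreover, the good measures and the map $\mu\mapsto\mu^*$ depend on $\bL$ only through $\Phi$. In particular, they are the same for the restricted and the spectral fractional Laplacian.
\end{theorem}

\begin{remark}
The functions $g$ and $\widehat g$ need not be comparable, even after a dilation. Suppose that $g$ is unbounded and constant on intervals $[a_j,b_j]$ with $a_j\to\infty$ and $b_j/a_j\to\infty$. Then $\widehat g(b_j/C)/g(b_j)\to\infty$ for every $C>0$. Also, the approximation in (iii) cannot be omitted. For $\bL=-\Delta$, $N=2$ and $g(t)=e^t-1$, a Dirac mass $\mu$ of weight $4\pi$ is good \cite{Va}, but $g(\bG[\mu])\notin L^1(\Omega)$.
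\end{remark}

Our last result concerns the quasilinear problem
\begin{equation}\label{Q}\tag{$Q_\mu$}
-\Delta_pu+|u|^{q-1}u=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $1<p<N$ and $q>p-1$. Let $\Capa_{p,\frac q{q+1-p}}$ be the Bessel capacity of order $p$ and exponent $\frac q{q+1-p}$. Bidaut-V\'eron, Nguyen and V\'eron \cite{BHV} proved that \eqref{Q} has a renormalized solution whenever $\mu\in\cM(\Omega)$ vanishes on the Borel sets of zero capacity. For $p\ne2$, the best necessary condition known to us is due to Bidaut-V\'eron \cite{BV}, and it loses an arbitrarily small amount in the exponent. We remove this loss, and so extend the existence criterion of \cite{BP} to all $p\in(1,N)$.

\begin{theorem}\label{plap}
Let $1<p<N$, $q>p-1$ and $\mu\in\cM(\Omega)$. Problem \eqref{Q} has a renormalized solution if and only if $\mu$ vanishes on every Borel set $E\subset\Omega$ with $\Capa_{p,\frac q{q+1-p}}(E)=0$.
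\end{theorem}

Measures prescribed on $\partial\Omega$, and kernels that satisfy only two-sided bounds in place of (G2), are not treated here.

\section{Preliminary results and a Kato type inequality}\label{s4}

\subsection{Preliminary results}

\begin{lemma}\label{compact}
If $\sigma_n\rightharpoonup\sigma$ in $\cM(\overline\Omega)$, then $\bG[\sigma_n|_\Omega]\to\bG[\sigma|_\Omega]$ in $L^1(\Omega)$. The operator $\bG:\cM(\Omega)\to L^1(\Omega)$ is compact, and $\bG[1]\in C(\overline\Omega)$.
\end{lemma}

\begin{proof}
By (G1) and Vitali's convergence theorem, $y\mapsto G(\cdot,y)$ is continuous from $\overline\Omega$ into $L^1(\Omega)$. In particular $\bG[1]$ is continuous. Given $\eta>0$, a partition of unity yields finitely many $\varphi_i\in C(\overline\Omega)$ and $y_i\in\overline\Omega$ with
\[
\sup_{y\in\overline\Omega}\Big\|G(\cdot,y)-\sum_i\varphi_i(y)G(\cdot,y_i)\Big\|_{L^1}\le\eta.
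\]
Since $G(\cdot,y)=0$ for $y\in\partial\Omega$, we get $\limsup\|\bG[(\sigma_n-\sigma)|_\Omega]\|_{L^1}\le\eta\sup_n\|\sigma_n-\sigma\|$. Compactness follows from the weak$^*$ compactness of bounded sets.
\end{proof}

Note that (a1) implies $(\rho_n*\mu)|_\Omega\rightharpoonup\mu$, because $|\rho_n*\mu|(\R^N\setminus\Omega)\le|\mu|(\{\delta\le\epsilon_n\})\to0$.

Let $h$ be as in \eqref{hat}. We denote by $\cA(h)$ the set of measures $\nu\ge0$ with compact support in $\Omega$ such that
\[
h(\theta\,\Phi*\nu)\in L^1_{\rm loc}(\R^N)\qquad\text{for some }\theta>1.
\]
Its closure in $\cM(\Omega)$ is denoted by $\cC(h)$.

\begin{lemma}\label{lattice}
Let $\nu,\nu'\in\cC(h)$ and $0\le f\in L^1(\Omega)$.
\begin{itemize}
\item[(i)] Every measure between $0$ and $\nu$ belongs to $\cC(h)$. Moreover, $\nu$ is the limit of a nondecreasing sequence in $\cA(h)$.
\item[(ii)] $\nu+f$ and $\nu\vee\nu'$ belong to $\cC(h)$.
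\item[(iii)] For every $\mu\ge0$ there is a largest element of $\cC(h)$ below $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Any nonnegative measure below an element of $\cA(h)$ lies in $\cA(h)$. Choose $\nu_j\in\cA(h)$ with $\sum\|\nu_j-\nu\|<\infty$. If $0\le\sigma\le\nu$, the measures $\sigma\wedge\inf_{i\ge j}\nu_i$ lie in $\cA(h)$ and increase to $\sigma$.

(ii) Let $\nu_1,\nu_2\in\cA(h)$ with a common $\theta$, and put $V_i=\Phi*\nu_i$. Suppose that $\min\{V_1,V_2\}$ is bounded. Then for $1<\theta'<\theta$,
\[
h(\theta'(V_1+V_2))\le h(\theta V_1)+h(\theta V_2)+C,
\]
so $\nu_1+\nu_2\in\cA(h)$. This applies when $\nu_2$ has a bounded density, and gives the first claim by approximation. It also applies when the two supports are disjoint. For arbitrary $\nu_1,\nu_2\in\cA(h)$ we have $\nu_1\vee\nu_2=\nu_1|_E+\nu_2|_{\Omega\setminus E}$ for some Borel set $E$. Approximating $E$ and $\Omega\setminus E$ from inside by compact sets, we get $\nu_1\vee\nu_2\in\cC(h)$. The second claim follows by continuity of $\vee$.

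(iii) Choose elements of $\cC(h)$ below $\mu$ whose masses tend to the supremum. By (ii) they may be taken nondecreasing, so they converge in norm to some $m\in\cC(h)$. If $\nu\in\cC(h)$ and $\nu\le\mu$, then $\|m\vee\nu\|\le\|m\|$, whence $\nu\le m$.
\end{proof}

\begin{lemma}\label{dom}
Let $0<a<b$ and $c\ge0$. There is a constant $C$ such that $h(at+c)\le C(1+\widehat h(bt))$ for all $t\ge0$. In particular, $\cA(\widehat h)\subset\cA(h)$.
\end{lemma}

\begin{proof}
Fix $a'\in(a,b)$. For large $t$ we have $1\le at+c\le a't$. Restricting \eqref{hat} to $\lambda\le a't$ gives $\widehat h(bt)\ge(b/a'-1)(h(a't)-h(1))$. For bounded $t$ there is nothing to prove.
\end{proof}

\subsection{A Kato type inequality}
The next statement is a version for measures of the inequality in \cite{ANR,HN}. We include the standard semigroup proof.

\begin{proposition}\label{kato}
Let $\mu\in\cM(\Omega)$, $f\in L^1(\Omega)$ and $u=\bG[\mu-f]$. Assume that $f=0$ a.e.\ on $\{u=0\}$. Then, for $a\ge0$ and $\psi=1+a\bG[1]$,
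\[
a\int_\Omega u^+dx+\int_{\{u>0\}}f\psi\,dx\le\int_\Omega\psi\,d\mu^+.
\]
\end{proposition}

\begin{proof}
First let $v=\bG[\phi]$ with $\phi$ bounded. Then $(v-P_tv)/t\to\phi$ in $L^2(\Omega)$ as $t\to0$. Since $P_t$ preserves positivity,
\[
\mathbf 1_{\{v>0\}}(v-P_tv)\ge v^+-P_t(v^+).
\]
We multiply by $\psi/t$ and integrate. Using the symmetry of $P_t$ and $P_t1\le1$, we obtain
\begin{equation}\label{k1}
\int_{\{v>0\}}\phi\psi\,dx\ge\lim_{t\to0}\ a\int_\Omega v^+\,\frac{\bG[1]-P_t\bG[1]}t\,dx=a\int_\Omega v^+dx.
\end{equation}
Now take smooth mollifiers $\rho_j$ and bounded functions $f_j\to f$ in $L^1(\Omega)$. By Lemma \ref{compact}, $v_j=\bG[(\rho_j*\mu)|_\Omega-f_j]\to u$ in $L^1(\Omega)$, and a.e.\ along a subsequence. By \eqref{k1},
\[
a\int_\Omega v_j^+dx+\int_{\{v_j>0\}}f_j\psi\,dx\le\int_\Omega\psi\,(\rho_j*\mu^+)\,dx.
\]
We have $\mathbf 1_{\{v_j>0\}}\to\mathbf 1_{\{u>0\}}$ a.e.\ on $\{f\ne0\}$, and $\psi\in C(\overline\Omega)$. Letting $j\to\infty$ completes the proof.
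\end{proof}

\begin{proposition}\label{comp}
Let $u_1,u_2$ be weak-dual solutions of \eqref{P} with data $\mu_1,\mu_2$. Then
\begin{equation}\label{contr}
\int_\Omega(g(u_1)-g(u_2))^+dx\le\|(\mu_1-\mu_2)^+\|,
\end{equation}
and $\mu_1\le\mu_2$ implies $u_1\le u_2$. Thus a solution $u$ of \eqref{P} is unique and satisfies $\|g(u)\|_{L^1}\le\|\mu\|$. If $\mu\ge0$, then $0\le u\le\bG[\mu]$. A solution exists if $g$ is bounded or if $\mu\in L^\infty(\Omega)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{kato} to $u_1-u_2$ with $f=g(u_1)-g(u_2)$. The choice $a=0$ gives \eqref{contr}, and $a=1$ gives the comparison. The bounds on $u$ follow by comparing with the zero solution.

If $g$ is bounded, the map $v\mapsto\bG[\mu-g(v)]$ is continuous on $L^1(\Omega)$ and has relatively compact range. Schauder's theorem gives a solution. If $\mu$ is bounded, we solve the problem with $g$ truncated at the levels $\pm k$. Comparison with the solutions for the data $\pm|\mu|$ gives $|u|\le\bG[|\mu|]\in L^\infty(\Omega)$. So the truncation is inactive for large $k$.
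\end{proof}

\section{The problem with mollified data}\label{s5}

\subsection{Estimates on Green potentials}
We first select a set on which the negative part of a measure is negligible at all small scales.

\begin{lemma}\label{select}
Let $\omega\in\cM(\Omega)$ and $\epsilon,\beta>0$. There are a compact set $K\subset\Omega$ and a radius $0<r_0<\dist(K,\partial\Omega)$ such that $\omega^+(\Omega\setminus K)<\epsilon$ and
\begin{equation}\label{dens}
\omega^-(B_r(x))\le\beta\,\omega^+(B_r(x))\qquad\forall\,x\in K,\ 0<r\le r_0.
\end{equation}
\end{lemma}

\begin{proof}
The measures $\omega^\pm$ are mutually singular. By Besicovitch's differentiation theorem \cite[Chapter 2]{Ma}, $\omega^-(B_r(x))/\omega^+(B_r(x))\to0$ as $r\to0$ for $\omega^+$-a.e.\ $x$. Let $E_j$ be the set of $x\in\Omega$ at which the inequality in \eqref{dens} holds for all $r<1/j$. It is a Borel set, since rational radii suffice. The sets $E_j$ increase to a set of full $\omega^+$-measure. Take $j$ large and $K\subset E_j$ by inner regularity.
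\end{proof}

For a finite measure $\sigma\ge0$ and $r>0$, we define the truncated potential
\[
U_r^\sigma(x)=\int\Phi(\max\{r,|x-y|\})\,d\sigma(y).
\]
It is continuous and nonincreasing in $r$, and it increases to $\Phi*\sigma(x)$ as $r\to0$.

\begin{lemma}\label{trunc}
There is $C_1=C_1(N,\alpha)$ such that, for all $r,\tau>0$,
\begin{gather}
U_r^\sigma(x)\le(1+\tau)^\alpha\,U_r^\sigma(z)\qquad\text{if }|x-z|\le\tau r,\label{t1}\\
\frac1{|B_{\tau r}|}\int_{B_{\tau r}(x)}\Phi*\sigma\,dz\le C_1\max\{1,\tau^{-\alpha}\}\,U_r^\sigma(x).\label{t2}
\end{gather}
If \eqref{dens} holds, then
\begin{equation}\label{t3}
U_r^{\omega^-}(x)\le\beta\,U_r^{\omega^+}(x)+\Phi(r_0)\|\omega\|\qquad\forall\,x\in K,\ r>0.
\end{equation}
\end{lemma}

\begin{proof}
If $|x-z|\le\tau r$, then $\max\{r,|z-y|\}\le(1+\tau)\max\{r,|x-y|\}$. So \eqref{t1} follows from \eqref{Phi}.

If $|x-y|\ge2r$, then $\Phi(z-y)\le2^\alpha\Phi(x-y)$ for $z\in B_r(x)$. If $|x-y|<2r$, then \eqref{Phi} and $\alpha<N$ give
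\[
\int_{B_r(x)}\Phi(z-y)\,dz\le\int_{B_{3r}(0)}\Phi\,dz\le Cr^N\Phi(3r)\le Cr^N\Phi(\max\{r,|x-y|\}).
\]
Integrating with respect to $\sigma$ proves \eqref{t2} for $\tau=1$. The general case follows because $U^\sigma_{\tau r}\le\max\{1,\tau^{-\alpha}\}U_r^\sigma$.

Finally, by Fubini's theorem,
\[
U_r^\sigma(x)=\Phi(\infty)\|\sigma\|+\int_r^\infty\sigma(B_t(x))\,d(-\Phi)(t).
\]
For $\sigma=\omega^-$ we use \eqref{dens} when $t\le r_0$, and $\omega^-(B_t(x))\le\|\omega\|$ when $t>r_0$. This gives \eqref{t3}.
\end{proof}

\begin{proposition}\label{key}
Let $\omega\in\cM(\Omega)$, $u=\bG[\omega]$ and $\epsilon\in(0,1)$. There are a compact set $K\subset\Omega$ with $\omega^+(\Omega\setminus K)<\epsilon$, and constants $C$ and $\lambda_0\ge1$, such that $V=\Phi*(\omega^+|_K)$ satisfies
\begin{equation}\label{rev}
\int_{\{V>\lambda\}}V\,dx\le C\lambda\,\big|\{x\in\Omega:u(x)>(1-\epsilon)\lambda\}\big|\qquad\forall\,\lambda\ge\lambda_0.
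\end{equation}
\end{proposition}

\begin{proof}
Choose first $\eta\in(0,1)$ and then $\beta>0$ such that
\begin{equation}\label{par}
(1-\eta)(1+\eta)^{-\alpha}-\eta\ge1-\frac\epsilon2,\qquad 2C_0C_1\eta^{-\alpha}4^\alpha\beta\le\eta.
\end{equation}
Let $K$ and $r_0$ be given by Lemma \ref{select}. Put $\nu=\omega^+|_K$ and $E=\{x:\dist(x,K)\le r_0\}\subset\Omega$. By \eqref{GPhi} and (G1),
\begin{equation}\label{low}
u\ge(1-\eta)\,\Phi*\omega^+-C_0\,\Phi*\omega^--C\qquad\text{a.e. in }E.
\end{equation}
Below, constants do not depend on $\lambda$ or $y$. We take $\lambda>\Phi(r_0/2)\|\omega\|$.

\smallskip
\noindent\textbf{Step 1: a stopping radius.} Let $V(y)>\lambda$. Since $U^\nu_{r_0/2}(y)<\lambda$, there is $r=r_y\in(0,r_0/2)$ with
\begin{equation}\label{stop}
U_r^\nu(y)=\lambda.
\end{equation}
There is a point $x\in K$ with $|x-y|<r$, for otherwise $U_r^\nu(y)=V(y)>\lambda$. In particular $B_r(y)\subset E$.

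\smallskip
\noindent\textbf{Step 2: $u$ is large on a fixed proportion of $B_r(y)$.} Put $A=U_r^{\omega^+}(y)$, so that $A\ge\lambda$, and let $B'=B_{\eta r}(y)$. By \eqref{t1},
\begin{equation}\label{plus}
\Phi*\omega^+\ge U_r^{\omega^+}\ge(1+\eta)^{-\alpha}A\qquad\text{in }B'.
\end{equation}
Using \eqref{t1}, then \eqref{t3}, then \eqref{t1} again, we find
\[
U_r^{\omega^-}(y)\le2^\alpha U_r^{\omega^-}(x)\le2^\alpha\beta\,U_r^{\omega^+}(x)+C\le4^\alpha\beta A+C.
\]
By \eqref{t2}, the mean of $\Phi*\omega^-$ over $B'$ is at most $C_1\eta^{-\alpha}4^\alpha\beta A+C$. Chebyshev's inequality and \eqref{par} show that
\[
C_0\,\Phi*\omega^-\le\eta A+C
\]
on a subset of $B'$ of measure at least $|B'|/2$. Almost everywhere on that subset, \eqref{low}, \eqref{plus} and \eqref{par} give
\[
u\ge\Big(1-\frac\epsilon2\Big)A-C\ge\Big(1-\frac\epsilon2\Big)\lambda-C.
\]
Hence, if $\lambda_0$ is large enough and $\lambda\ge\lambda_0$,
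\begin{equation}\label{prop}
\big|B_r(y)\cap\{u>(1-\epsilon)\lambda\}\big|\ge\tfrac12\eta^N|B_r|.
\end{equation}

\smallskip
\noindent\textbf{Step 3: covering.} The radii $r_y$ are bounded. By Vitali's covering lemma, there are countably many disjoint balls $B_{r_i}(y_i)$ from Step 1 such that the balls $B_{5r_i}(y_i)$ cover $\{V>\lambda\}$. By \eqref{t2}, \eqref{stop} and \eqref{prop},
\[
\int_{\{V>\lambda\}}V\,dx\le5^NC_1\lambda\sum_i|B_{r_i}|\le2\cdot5^NC_1\eta^{-N}\lambda\,\big|\{u>(1-\epsilon)\lambda\}\big|.\qedhere
\]
\end{proof}

\subsection{Passing to a convex nonlinearity}

\begin{proposition}\label{convex}
Let $h$ be as in \eqref{hat}.
\begin{itemize}
\item[(i)] If $\omega\in\cM(\Omega)$ and $h(\bG[\omega]^+)\in L^1(\Omega)$, then $\omega^+\in\cC(\widehat h)$.
\item[(ii)] If $\nu\in\cA(h)$, then $h(\bG[\nu])\in L^1(\Omega)$.
\item[(iii)] $\cC(h)=\cC(\widehat h)$.
\end{itemize}
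\end{proposition}

\begin{proof}
(i) Let $u,K,V,\lambda_0$ be as in Proposition \ref{key}, and put $\kappa=1-\epsilon$. For $\lambda\ge\lambda_0$, estimate \eqref{rev} at the level $\lambda/\kappa$ gives
\[
\int_{\R^N}\Big(\frac{\kappa V}\lambda-1\Big)^+dx\le\frac\kappa\lambda\int_{\{V>\lambda/\kappa\}}V\,dx\le C\,|\{u>\lambda\}|.
\]
We integrate this with respect to $dh(\lambda)$. For every ball $B$ we obtain
\begin{align*}
\int_B\widehat h(\kappa V)\,dx&\le h(\lambda_0)\int_BV\,dx+C\int_{\lambda_0}^\infty|\{u>\lambda\}|\,dh(\lambda)\\
&\le h(\lambda_0)\int_BV\,dx+C\int_\Omega h(u^+)\,dx<\infty.
\end{align*}
Therefore $\kappa^2\omega^+|_K\in\cA(\widehat h)$, with $\theta=1/\kappa$. The distance from this measure to $\omega^+$ is at most $\epsilon+2\epsilon\|\omega\|$, and $\epsilon$ is arbitrary.

(ii) Let $1<\theta'<\theta$, where $\theta$ is associated with $\nu$. By \eqref{GPhi},
\[
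\bG[\nu]\le\theta'\,\Phi*\nu+C\le\max\{\theta\,\Phi*\nu,\,C'\}.
\]

(iii) Parts (i) and (ii) give $\cA(h)\subset\cC(\widehat h)$. Lemma \ref{dom} gives $\cA(\widehat h)\subset\cA(h)$. It remains to take closures.
\end{proof}

We write $\cC_\pm=\cC(g_\pm)=\cC(\widehat{g_\pm})$. Statements with the minus sign follow from those with the plus sign on replacing $u$, $\mu$, $g(t)$ by $-u$, $-\mu$, $-g(-t)$.

\begin{lemma}\label{nec}
If $\sigma$ is good for $g$, then $\sigma^\pm\in\cC_\pm$.
\end{lemma}

\begin{proof}
Let $u$ be the solution and put $\omega=\sigma-g(u)$. Then $u=\bG[\omega]$ and $g_+(u^+)\in L^1(\Omega)$, so $\omega^+\in\cC_+$ by Proposition \ref{convex}. Since $\sigma^+\le\omega^++|g(u)|$, Lemma \ref{lattice} gives $\sigma^+\in\cC_+$.
\end{proof}

\begin{lemma}\label{equi}
Let $\nu\in\cA(\widehat{g_+})$, and let $w_n$ be the solution of \eqref{Pn} with $\nu$ in place of $\mu$. Then the sequence $(g_n(w_n))$ is equi-integrable in $\Omega$.
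\end{lemma}

\begin{proof}
Put $V=\Phi*\nu$. Choose $\theta>1$ with $F:=\widehat{g_+}(\theta V)\in L^1_{\rm loc}(\R^N)$, and let $1<\theta'<\theta$. For large $n$, the measures $\rho_n*\nu$ are supported in a fixed compact subset of $\Omega$. By Proposition \ref{comp} and \eqref{GPhi},
\[
0\le w_n\le\bG[\rho_n*\nu]\le\theta'\,\rho_n*V+C.
\]
Now (a2), Lemma \ref{dom} and Jensen's inequality yield
\[
0\le g_n(w_n)\le C\big(1+\widehat{g_+}(\theta\,\rho_n*V)\big)\le C(1+\rho_n*F)\qquad\text{a.e. in }\Omega.
\]
By (a1) and the continuity of translations, $\rho_n*F\to F$ in $L^1(\Omega)$. The claim follows.
\end{proof}

\subsection{Convergence of the approximate solutions}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $m_\pm$ be the largest element of $\cC_\pm$ below $\mu^\pm$, given by Lemma \ref{lattice}. Define
\begin{equation}\label{star}
\mu^*=m_+-m_-.
\end{equation}

\smallskip
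\noindent\textbf{Claim 1:} \emph{If $\sigma$ is good, then $\|\mu-\sigma\|\ge\|\mu-\mu^*\|$, with equality only if $\sigma=\mu^*$.}

Let $a,b,a^*$ be the densities of $\mu,\sigma,\mu^*$ with respect to $|\mu|+|\sigma|$. By Lemmas \ref{nec} and \ref{lattice}, $\mu^+\wedge\sigma^+\in\cC_+$, and hence $\mu^+\wedge\sigma^+\le m_+$. So almost everywhere on $\{a\ge0\}$ we have $\min\{a,b^+\}\le a^*\le a$, and
\[
|a-b|\ge a-\min\{a,b^+\}\ge a-a^*=|a-a^*|.
\]
Equality in the first step forces $0\le b\le a$. Equality in the second then forces $b=a^*$. The set $\{a<0\}$ is treated in the same way, and the claim follows by integration.

\smallskip
Now fix an approximation scheme; at least one exists, namely truncation. By Proposition \ref{comp}, $\|g_n(u_n)\|_{L^1}\le\|\mu\|$. Every subsequence therefore has a further subsequence, not relabelled, along which $g_n(u_n)^+$ and $g_n(u_n)^-$ converge weakly$^*$ in $\cM(\overline\Omega)$. By Lemma \ref{compact}, $u_n$ converges in $L^1(\Omega)$ to some $u$, and we may assume that it converges a.e. Then $g_n(u_n)\to g(u)$ a.e. By Fatou's lemma, $g(u)\in L^1(\Omega)$ and
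\[
g_n(u_n)^\pm\rightharpoonup g(u)^\pm+\tau_\pm,\qquad\text{with }0\le\tau_\pm\in\cM(\overline\Omega).
\]
Lemma \ref{compact} shows that $u$ is a weak-dual solution with datum
\begin{equation}\label{sig}
\sigma=\mu-(\tau_+-\tau_-)|_\Omega.
\end{equation}

\smallskip
\noindent\textbf{Claim 2:} $\|\tau_\pm\|\le\|\mu^\pm-m_\pm\|$.

Let $\nu\in\cA(\widehat{g_+})$, and put $b_n=g_n(w_n)$ with $w_n$ as in Lemma \ref{equi}. For $L>0$,
\[
g_n(u_n)^+\le\min\{g_n(u_n)^+,L\}+(b_n-L)^++(g_n(u_n)-b_n)^+.
\]
By \eqref{contr}, the integral of the last term is at most $\|(\rho_n*(\mu-\nu))^+\|\le\|(\mu-\nu)^+\|$. Integrating and using dominated convergence for the first term, we get
\[
\int_\Omega g(u)^+dx+\|\tau_+\|\le\int_\Omega g(u)^+dx+\sup_n\int_\Omega(b_n-L)^+dx+\|(\mu-\nu)^+\|.
\]
By Lemma \ref{equi}, the supremum tends to $0$ as $L\to\infty$. Hence $\|\tau_+\|\le\|(\mu-\nu)^+\|$. Since $\cA(\widehat{g_+})$ is dense in $\cC_+$, we may let $\nu\to m_+$. As $(\mu-m_+)^+=\mu^+-m_+$, this proves the claim for $\tau_+$. The case of $\tau_-$ is symmetric.

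\smallskip
By \eqref{sig} and Claim 2,
\[
\|\mu-\sigma\|\le\|\tau_+\|+\|\tau_-\|\le\|\mu^+-m_+\|+\|\mu^--m_-\|=\|\mu-\mu^*\|.
\]
Since $\sigma$ is good, Claim 1 gives $\sigma=\mu^*$. Thus $\mu^*$ is good, it is the unique good measure nearest to $\mu$, and $u=u^*$ by uniqueness. Equality holds throughout the last display, so $\tau_\pm$ do not charge $\partial\Omega$ and $\tau_+-\tau_-=\mu-\mu^*$.

If $\mu$ is good, then $\mu=\mu^*$ and $\tau_\pm=0$. In that case $\|g_n(u_n)\|_{L^1}\to\|g(u)\|_{L^1}$, and together with a.e.\ convergence this gives $g_n(u_n)\to g(u)$ in $L^1(\Omega)$.

The limits do not depend on the subsequence, so the whole sequence converges.
\end{proof}

\section{Applications: the class of good measures}\label{s6}

\begin{proof}[\textbf{Proof of Theorem \ref{structure}}]
If $\mu^\pm\in\cC_\pm$, then $\mu=\mu^*$ by \eqref{star}, so $\mu$ is good. Together with Lemma \ref{nec}, this shows that
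\begin{equation}\label{char}
\mu\text{ is good for }g\iff\mu^+\in\cC(g_+)\ \text{ and }\ \mu^-\in\cC(g_-).
\end{equation}
We apply \eqref{char} to $g$ and to $\widehat g$. Proposition \ref{convex}(iii) then gives the equivalence of (i) and (ii).

If (i) holds, then (iii) follows from \eqref{char}, Lemma \ref{lattice}(i) and Proposition \ref{convex}(ii). Conversely, if (iii) holds, then $\nu_{j,\pm}\in\cC_\pm$ by Proposition \ref{convex}(i). These classes are closed, so \eqref{char} gives (i).

Finally, the right-hand side of \eqref{char} involves $\bL$ only through $\Phi$, and the set of good measures determines $\mu^*$.
\end{proof}

\section{Appendix}\label{s7}

The $p$-Laplacian has no Green kernel, but Lemma \ref{select} still applies. For nonnegative right-hand sides, lower bounds by potentials are due to Kilpel\"ainen and Mal\'y \cite{KM}, and Phuc and Verbitsky \cite{PV} used them for equations with a source term. We use test functions of a similar kind, and handle the sign by Lemma \ref{select}.

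We need two known facts.

\smallskip
\noindent(R) \cite[Section 2]{DMOP}. Let $u$ be a renormalized solution of $-\Delta_pu=\omega\in\cM(\Omega)$ with zero boundary values. Then its truncations lie in $W_0^{1,p}(\Omega)$, $|\nabla u|^{p-1}\in L^1(\Omega)$, and the equation holds in distributions. Moreover,
\[
\Big|\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla(S(u)\varphi)\,dx\Big|\le\|S\|_{L^\infty}\int_\Omega|\varphi|\,d|\omega|
\]
for all $\varphi\in C_c^1(\Omega)$ and all Lipschitz functions $S$ whose derivative has compact support.

\smallskip
\noindent(MW) (Muckenhoupt and Wheeden \cite{MW}; see \cite[Section 3.6]{AH}). Let $J_p$ be the Bessel kernel of order $p\in(0,N)$. For a measure $\nu\ge0$ put $M_p\nu(y)=\sup_{0<r\le1}r^{p-N}\nu(B_r(y))$. Then $\|J_p*\nu\|_{L^m(\R^N)}\le C\|M_p\nu\|_{L^m(\R^N)}$ for $1<m<\infty$.

\smallskip
A renormalized solution of \eqref{Q} is a function $u$ with $|u|^q\in L^1(\Omega)$ which is a renormalized solution of $-\Delta_pu=\omega$ for $\omega=\mu-|u|^{q-1}u$. Put $m=q/(p-1)>1$, so that $m'=q/(q+1-p)$. Recall that $\Capa_{p,m'}(E)$ is the infimum of $\|f\|_{L^{m'}}^{m'}$ over all $f\ge0$ with $J_p*f\ge1$ on $E$.

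\begin{proof}[\textbf{Proof of Theorem \ref{plap}}]
Sufficiency is the result of \cite{BHV} quoted in Section \ref{s3}. For necessity, let $u$ and $\omega$ be as above, with $u$ extended by zero. Sets of zero capacity have zero Lebesgue measure. By symmetry, it is therefore enough to show that $\omega^+$ vanishes on them.

Fix $\gamma>0$ with $\ell:=(1+\gamma)(p-1)<q$. Fix $\eta>0$ with $\eta p\le\frac12$ and $9\eta\,4^{N-p}\le\frac12$. Given $\epsilon>0$, let $K$ and $r_0$ be given by Lemma \ref{select} with $\beta=\eta$.

\smallskip
\noindent\textbf{Step 1: a gradient estimate.} Let $x\in K$ and $0<r\le r_0/4$. In Steps 1 and 2 all balls are centred at $x$. Take a smooth cut-off $0\le\zeta\le1$, supported in $B_{4r}$, with $\zeta=1$ on $B_{2r}$ and $|\nabla\zeta|\le1/r$. Put
\[
D=\frac1r\int|\nabla u|^{p-1}\zeta^{p-1}dx<\infty,\qquad d_r=\Big(\frac1{|B_{4r}|}\int_{B_{4r}}|u|^\ell dx\Big)^{1/\ell}.
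\]
For $d>d_r$ let $W(t)=\gamma d^\gamma(d+|t|)^{-1-\gamma}$. Apply (R) with $\varphi=\zeta^p$ and $S(t)=\int_0^tW\mathbf 1_{[-k,k]}$, for which $|S|\le1$. Letting $k\to\infty$ gives
\[
\int W(u)|\nabla u|^p\zeta^pdx\le|\omega|(B_{4r})+pD.
\]
Since $W(u)^{1-p}=Cd^{-\gamma(p-1)}(d+|u|)^\ell$, Young's inequality yields
\begin{align*}
D&\le\eta\int W(u)|\nabla u|^p\zeta^pdx+Cr^{-p}\int_{B_{4r}}W(u)^{1-p}dx\\
&\le\eta|\omega|(B_{4r})+\tfrac12D+Cr^{N-p}d^{p-1}.
\end{align*}
We let $d\downarrow d_r$. By \eqref{dens}, $|\omega|(B_{4r})\le2\omega^+(B_{4r})$, so
\[
D\le4\eta\,\omega^+(B_{4r})+Cr^{N-p}d_r^{p-1}.
\]

\smallskip
\noindent\textbf{Step 2: iteration.} Test the equation with a cut-off that equals $1$ on $B_r$, is supported in $B_{2r}$, and has gradient at most $2/r$. By \eqref{dens} and Step 1,
\[
\omega^+(B_r)\le\omega^-(B_{2r})+2D\le9\eta\,\omega^+(B_{4r})+Cr^{N-p}d_r^{p-1}.
\]
Let $M$ be the Hardy--Littlewood maximal operator and put $F=(M(|u|^\ell))^{(p-1)/\ell}$. Since $q/\ell>1$, we have $F\in L^m(\R^N)$. If $|x-y|\le r$, then $d_r^{p-1}\le CF(y)$. Hence $\Theta(r)=r^{p-N}\omega^+(B_r(x))$ satisfies
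\[
\Theta(r)\le\tfrac12\Theta(4r)+CF(y)\qquad\text{whenever }|x-y|\le r\le r_0/4.
\]
For $r>r_0/4$ we have $\Theta(r)\le(r_0/4)^{p-N}\|\omega\|$. Finitely many iterations give
\begin{equation}\label{it}
r^{p-N}\omega^+(B_r(x))\le C(F(y)+1)\qquad\forall\,x\in K,\ r>0,\ |x-y|\le r,
\end{equation}
with $C$ independent of $x$, $y$ and $r$.

\smallskip
\noindent\textbf{Step 3: conclusion.} Let $\nu=\omega^+|_K$. If $\nu(B_r(y))>0$, there is $x\in K\cap B_r(y)$, and $\nu(B_r(y))\le\omega^+(B_{2r}(x))$. So $M_p\nu\le C(F+1)$ by \eqref{it}. The function $M_p\nu$ has bounded support, and therefore lies in $L^m(\R^N)$. By (MW), $J_p*\nu\in L^m(\R^N)$.

If $f\ge0$ and $J_p*f\ge1$ on a Borel set $E$, then
\[
\nu(E)\le\int_{\R^N}f\,(J_p*\nu)\,dx\le\|f\|_{L^{m'}}\|J_p*\nu\|_{L^m}.
\]
Thus $\Capa_{p,m'}(E)=0$ implies $\nu(E)=0$, and hence $\omega^+(E)<\epsilon$. Since $\epsilon$ is arbitrary, the proof is complete.
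\end{proof}

\end{document}
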